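\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Typical weighted sums]{A short proof of the Berry-Esseen bound\\
for typical weighted sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Bobkov-Chistyakov-G\"otze bound
of order $1/\sqrt n$ in the normal approximation of typical weighted sums.
The argument uses no characteristic functions and needs only second moments.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

\noindent
Let $X=(X_1,\dots,X_n)$ be a random vector in $\R^n$, $n\ge2$, whose components
may be dependent. Each point $\theta$ of the unit sphere $S^{n-1}$ defines
a weighted sum and its distribution function,
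$$
S_\theta=\theta_1X_1+\dots+\theta_nX_n,\qquad F_\theta(x)=\P\{S_\theta\le x\}.
$$
Sudakov [S] discovered that, in high dimension, a bound on the second moments
of these sums forces most of the $F_\theta$ to be close to one another.
If, in addition, $r=|X|/\sqrt n$ is concentrated near 1, they are close to the
standard normal distribution function $\Phi$. We measure the error by the
Kolmogorov distance
$$
\rho(F_\theta,\Phi)=\sup_x|F_\theta(x)-\Phi(x)|,
$$
and write $\E_\theta$ for the average over the uniform distribution on
$S^{n-1}$. The two hypotheses are quantified by
$$
M_p=\sup_{\theta\in S^{n-1}}\big(\E\,|S_\theta|^p\big)^{1/p},\qquad
\sigma_{2p}=\sqrt n\,\big(\E\,|r^2-1|^p\big)^{1/p}\qquad(p\ge1).
$$
Our purpose is to give a simple proof of the following theorem of Bobkov,
Chistyakov and G\"otze [B-C-G1, Theorem 1.1].

\vskip4mm
{\bf Theorem 1.1.} {\sl There is an absolute constant $c$ such that, whenever
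$\E\,|X|^2=n$,
\begin{equation}\label{bcg}
\E_\theta\,\rho(F_\theta,\Phi)\,\le\,c\,\frac{M_3^3+\sigma_3^{3/2}}{\sqrt n}.
\end{equation}
}

The proof in [B-C-G1] is Fourier-analytic. It combines a smoothing inequality,
the Poincar\'e inequality on the sphere, two estimates for the characteristic
function of $\theta_1$ (one of them by contour integration), a small ball
estimate for the difference of two copies of $X$, and a separate result on
Gaussian mixtures. None of these is needed below. Our argument also has no use
for third moments, so it proves more.

\vskip4mm
{\bf Theorem 1.2.} {\sl Whenever $\E\,|X|^2=n$,
\begin{equation}\label{main}
\E_\theta\,\rho(F_\theta,\Phi)\,\le\,\frac{14\,M_2+2\,\sigma_2}{\sqrt n}.
\end{equation}
}

The normalization gives $1\le M_2\le M_3\le M_3^3$, while
$\sigma_2\le\sigma_3\le1+\sigma_3^{3/2}$. Thus \eqref{main} implies
\eqref{bcg} with $c=16$.

Under second moment assumptions, the bound obtained in [B-C-G1, Theorem 1.2]
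is $c\,(M_2^2+\sigma_2)\frac{\log n}{\sqrt n}$; see [B-C-G2] and the monograph
[B-C-G3] for later developments. To our knowledge, it has not been shown before
that the logarithm can be removed. For example, \eqref{main} gives the bound
$14/\sqrt n$ for every orthonormal system with $X_1^2+\dots+X_n^2=n$, such as
the trigonometric and the Walsh systems. The order $M_2/\sqrt n$ cannot be
improved in general (Remark 4.3). Faster rates need more structure: the order
$1/n$ was obtained by Klartag and Sodin [K-S] for independent components with
bounded fourth moments, and by Klartag [K] for isotropic log-concave vectors.
The latter paper also simplifies arguments of Bobkov, Chistyakov and G\"otze,
but it works with the densities of $S_\theta$, which need not exist here.

A logarithm can be removed in the i.i.d.\ case as well. Let $G$ be the
distribution function of $rZ$, where $Z$ is a standard normal random variable
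independent of $X$. The next statement improves the rate $\sqrt{(\log n)/n}$
of [B-C-G1, Theorem 1.3].

\vskip4mm
{\bf Theorem 1.3.} {\sl Let $X_1,\dots,X_n$ be pairwise independent and
identically distributed, with $\E X_1=0$ and $\E X_1^2=1$. Then
$$
\E_\theta\,\rho(F_\theta,G)\,\le\,\frac{31}{\sqrt{pn}},\qquad
\text{where }\ p=\P\{|X_1|\ge1\}>0.
$$
}

The idea is to treat $F_\theta$ like an empirical distribution function.
After $\theta$ is replaced with a Gaussian vector and the law of $X$ is
reweighted by $r^2$, the mass of any interval satisfies the same exponential
bound as a frequency in $N=n/M_2^2$ independent trials. This is a case of the
Brascamp-Lieb inequality, which we prove directly in Section 2. In Section 3,
the usual dyadic argument turns it into the rate $1/\sqrt N$. Both tools are
classical; our contribution is their application to this problem. Section 4
returns to the sphere and completes the proof of Theorems 1.1 and 1.2, and
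Section 5 deduces Theorem 1.3.

\section{{\bf An Exponential Bound for Gaussian Coefficients}}

\noindent
In this section and the next, $Y$ is a random vector in $\R^n$ with $Y\ne0$
a.s., and $N\ge1$ is a real number such that
\begin{equation}\label{N}
\E\,\frac{\ip Ya^2}{|Y|^2}\,\le\,\frac1N\qquad\text{for all }a\in S^{n-1}.
\end{equation}
Let $g$ be a standard normal vector in $\R^n$, independent of $Y$. (The use of
Gaussian coefficients is traditional in this subject, cf.\ [S], [W].)
The symbols $\E$ and $\P$ refer to $Y$ only, and $\E_g$ to $g$ only.

\vskip4mm
{\bf Lemma 2.1.} {\sl For any bounded function $h:\R\to\R$ with finitely many
discontinuities,
\begin{equation}\label{BL}
\E_g\exp\big\{N\,\E\,h(\ip Yg)\big\}\,\le\,
\big(\E\,\E_g\,e^{h(\ip Yg)}\big)^N.
\end{equation}
}

This is a form of the geometric Brascamp-Lieb inequality [B-L], [Bal];
see [Bar] for continuous families of directions, and [C-D-P] for a Gaussian
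formulation under a condition like \eqref{N}. The heat flow proof follows
Carlen, Lieb and Loss [C-L-L] and Barthe and Cordero-Erausquin [B-CE].

\vskip4mm
{\bf Proof.} For $0\le t<1$ and $x\in\R^n$, put
$$
v(t,x)=\log\E_g\exp h\big(\ip{Y}{x+\sqrt{1-t}\,g}\big),\qquad
V(t,x)=N\,\E\,v(t,x).
$$
Here $e^v$ is a Gaussian convolution of a function lying between two positive
constants. Hence $v$ is bounded, and for $t\le t_0<1$ each of its derivatives
is bounded uniformly in $(t,x,Y)$. This justifies the differentiations below.
The heat equation $(\partial_t+\frac12\Delta)\,e^v=0$ reads
$$
\partial_tv+\tfrac12\,\Delta v=-\tfrac12\,|\nabla v|^2.
$$

Since $v$ depends on $x$ only through $\ip Yx$, its gradient is parallel to
$Y$. By Cauchy's inequality and \eqref{N}, we get
$\ip{\E\nabla v}{a}^2\le\frac1N\,\E\,|\nabla v|^2$ for every unit vector $a$.
That is, $N\,|\E\nabla v|^2\le\E\,|\nabla v|^2$, and therefore
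$$
\big(\partial_t+\tfrac12\Delta\big)\,e^V=
\frac N2\,e^V\Big(N\,|\E\nabla v|^2-\E\,|\nabla v|^2\Big)\le0.
$$
By Gaussian integration by parts, the derivative of
$\psi(t)=\E_g\,e^{V(t,\sqrt t\,g)}$ on $(0,1)$ is the mean of this expression
at the point $(t,\sqrt t\,g)$. So $\psi(t)\le\psi(0)$.

By Jensen's inequality, $\psi(0)=\exp\{N\,\E\log\E_g\,e^{h(\ip Yg)}\}$ is at
most the right-hand side of \eqref{BL}. As $t\to1$, we have
$v(t,\sqrt t\,x)\to h(\ip Yx)$ whenever $h$ is continuous at $\ip Yx$, and this
holds for almost all $x$, since $Y\neq0$. By Fubini's theorem and bounded
convergence, $\psi(t)$ tends to the left-hand side of \eqref{BL}.
\qed

\section{{\bf From Intervals to the Kolmogorov Distance}}

\noindent
Consider the distribution functions
$$
H_g(x)=\P\{\ip Yg\le x\},\qquad H(x)=\E_g\,H_g(x)=\E\,\Phi(x/|Y|),
$$
and denote by $H_g(I)$ and $H(I)$ the masses they give to an interval $I$.
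Note that $H$ is continuous and strictly increasing. For $Y$ uniformly
distributed on $N$ orthonormal vectors, $H_g$ is the empirical distribution
function of a normal sample of size $N$, and the next bound is classical
(cf.\ [D-K-W]). The standard chaining proof, which goes back to Kolmogorov,
uses independence only through \eqref{BL}.

\vskip4mm
{\bf Lemma 3.1.} {\sl Under \eqref{N}, we have
$\E_g\,\rho(H_g,H)\le12/\sqrt N$.}

\vskip4mm
{\bf Proof.} Let $I$ be an interval with $H(I)=p$, and let $|\lambda|\le1$.
Lemma 2.1 with $h=\lambda1_I$ gives
\begin{equation}\label{binom}
\E_g\,e^{\lambda N(H_g(I)-p)}\le
\big(1+p\,(e^\lambda-1)\big)^Ne^{-\lambda Np}\le
e^{Np\,(e^\lambda-1-\lambda)}\le e^{Np\lambda^2}.
\end{equation}

Define the integer $K\ge0$ by $2^K\le N<2^{K+1}$. For $1\le k\le K$, the
quantiles of $H$ of orders $j2^{-k}$ cut the line into $2^k$ intervals of mass
$p=2^{-k}$, each cut point being assigned to the interval on its left.
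Let $D_k$ be the maximum of $|H_g(I)-H(I)|$ over these intervals of level $k$.
Summing \eqref{binom} over them and over the two values
$\lambda=\pm\sqrt{2^k/N}$, we get
$\E_g\exp\{\sqrt{2^kN}\,D_k\}\le2^{k+1}e$. By Jensen's inequality,
$$
\E_g\,D_k\,\le\,\frac{1+(k+1)\log2}{2^{k/2}\sqrt N}.
$$

If $H(x)=j2^{-K}$ with $0<j<2^K$, the binary expansion of $j$ represents
$(-\infty,x]$ as a disjoint union of such intervals, at most one from each
level. Passing to arbitrary $x$ costs at most $2^{-K}$, since $H_g$ and $H$ are
monotone. Hence
$$
\rho(H_g,H)\le D_1+\dots+D_K+2^{-K}.
$$
It remains to note that $\sum_{k\ge1}(1+(k+1)\log2)\,2^{-k/2}<10$ and
$2^{-K}<2/N\le2/\sqrt N$.
\qed

\section{{\bf Proof of Theorems 1.1 and 1.2}}

\noindent
Let $\Phi_b$ be the distribution function of $bZ$, so that $G=\E\,\Phi_r$.
We have
\begin{equation}\label{scale}
\rho(\Phi_b,\Phi)\le|b-1|\le|b^2-1|,\qquad b\ge0.
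\end{equation}
Indeed, the distance never exceeds $\frac12$, as both laws are symmetric.
This settles the case $b\le\frac12$. For $b\ge\frac12$, use
$|\partial_b\Phi(x/b)|\le2\sup_y|y\,\Phi'(y)|\le1$.

We first transfer Lemma 3.1 to the sphere. No moments are assumed at this step.

\vskip4mm
{\bf Proposition 4.1.} {\sl If $X\ne0$ a.s., then
$$
\E_\theta\,\rho(F_\theta,G)\le14\,\delta,\qquad\text{where }\
\delta^2=\sup_{a\in S^{n-1}}\E\,\frac{\ip Xa^2}{|X|^2}.
$$
}

{\bf Proof.} Clearly $\delta\le1$, and summation over an orthonormal basis
gives $\delta^2\ge1/n$. Take $Y=X/\sqrt n$ and $N=\delta^{-2}$, so that $H=G$.
The vector $\theta=g/|g|$ is uniformly distributed on $S^{n-1}$, and
$F_\theta(x)=H_g(Rx)$ with $R=|g|/\sqrt n$. By \eqref{scale},
$$
|G(Rx)-G(x)|\le\E\,|\Phi(Rx/r)-\Phi_R(Rx/r)|\le|R^2-1|.
$$
Thus $\rho(F_\theta,G)\le\rho(H_g,H)+|R^2-1|$. Now apply Lemma 3.1 together
with $\E_g\,|R^2-1|\le\sqrt{{\rm Var}(R^2)}=\sqrt{2/n}\le2\delta$.
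\qed

\vskip4mm
{\bf Proof of Theorem 1.2.} Since $\E r^2=1$, the formula $d\Q=r^2\,d\P$
defines a probability measure. Under $\Q$ we have $X\ne0$ a.s., and
$$
\E_\Q\,\frac{\ip Xa^2}{|X|^2}=\frac1n\,\E\,\ip Xa^2\le\frac{M_2^2}n,
\qquad a\in S^{n-1}.
$$
Let $\widetilde F_\theta$ and $\widetilde G$ be defined like $F_\theta$ and
$G$, with $\Q$ in place of $\P$. By Proposition 4.1,
$$
\E_\theta\,\rho(\widetilde F_\theta,\widetilde G)\le\frac{14\,M_2}{\sqrt n}.
$$
Put $\varepsilon=\E\,|r^2-1|=\sigma_2/\sqrt n$. For any random variable
$0\le\xi\le1$,
$$
|\E_\Q\,\xi-\E\,\xi|=\big|\E\,(r^2-1)(\xi-\tfrac12)\big|\le\varepsilon/2.
$$
The choices $\xi=1_{\{S_\theta\le x\}}$ and $\xi=\Phi_r(x)$ show that
$\rho(F_\theta,\widetilde F_\theta)\le\varepsilon/2$ and
$\rho(\widetilde G,G)\le\varepsilon/2$. Finally, $\rho(G,\Phi)\le\varepsilon$
by \eqref{scale}. Adding the four bounds, we obtain \eqref{main}, and with it
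Theorem 1.1.
\qed

\vskip4mm
{\bf Remark 4.2.} In the arXiv version of [B-C-G1] of September 2017,
\eqref{bcg} is derived from an auxiliary statement, Theorem 7.1, in which
$M_3^2$ is replaced with the smaller quantity
$m_3=n^{-1/2}(\E\,|\ip X{X'}|^3)^{1/3}$, where $X'$ is an independent copy of
$X$. We do not prove bounds of that type. They require an additional condition
on the mean: for the Gaussian vector of [B-C-G2, Remark 3.2] with
$|\E X|=n^{1/4}$, both $m_3$ and $\sigma_3$ are bounded, while
$\E_\theta\,|F_\theta(0)-\frac12|$ is of order $n^{-1/4}$.

\vskip4mm
{\bf Remark 4.3.} The dependence on $M_2$ and $n$ in \eqref{main} is optimal.
Given $1\le d\le n$, let $X$ be uniformly distributed on the points
$\sqrt n\,e_1,\dots,\sqrt n\,e_d$, where $(e_i)$ is the canonical basis.
Then $\sigma_2=0$ and $M_2^2=n/d$. The sum
$T=\sum_{i\le d}{\rm sign}(\theta_i)$ of independent signs satisfies
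$\E_\theta T^2=d$ and $\E_\theta T^4\le3d^2$, so
$\E_\theta|T|\ge\sqrt{d/3}$ by H\"older's inequality. Hence
$$
\E_\theta\,\rho(F_\theta,\Phi)\ge\E_\theta\,\Big|F_\theta(0)-\frac12\Big|
=\frac{\E_\theta|T|}{2d}\ge\frac{M_2}{4\sqrt n}.
$$

\section{{\bf Identically Distributed Summands}}

\noindent
In Theorem 1.3 the quantity $\sigma_2$ may grow with $n$. We therefore change
the measure by conditioning instead of using the weight $r^2$.

\vskip4mm
{\bf Proof of Theorem 1.3.} Note that $M_2=1$, and that $p>0$ because
$\E X_1^2=1$. We may assume that $pn\ge8$, the bound being trivial otherwise.
The number of indices $k$ with $|X_k|\ge1$ does not exceed $|X|^2$; it has mean
$pn$ and variance at most $pn$. By Chebyshev's inequality, the event
$A=\{|X|^2\ge pn/2\}$ satisfies
$$
\P(A^c)\le\frac4{pn}\le\frac12.
$$
Under $\Q=\P(\,\cdot\,|A)$, the parameter of Proposition 4.1 thus obeys
$$
\delta^2\le\frac{2M_2^2}{pn\,\P(A)}\le\frac4{pn}.
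$$
Replacing $\P$ with $\Q$ moves each of $F_\theta$ and $G$ by at most $\P(A^c)$
in the Kolmogorov distance. Consequently,
$$
\E_\theta\,\rho(F_\theta,G)\le\frac{28}{\sqrt{pn}}+\frac8{pn}
\le\frac{31}{\sqrt{pn}}.
$$
\qed

\end{document}
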